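\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\gWF}{\gamma_{\rm WF}}

\title{Reflection positivity, crossing symmetry and the Wilson--Fisher corner of the bootstrap bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crossing symmetry (CS) and reflection positivity (RP) bound the dimension of the lightest scalar in the OPE $\phi\times\phi$. Numerically, this bound has a kink at the Wilson--Fisher fixed point. We derive analytically a bound with such a corner in $d=4-\eps$. We assume no perturbative expansion, equation of motion or stress tensor. The corner reproduces the Wilson--Fisher dimension of $\phi$ through order $\eps^3$ and that of $\phi^2$ through order $\eps^2$. To its right, the bound agrees with the long-range Ising line at two loops. Any solution at the corner contains a spin two field of dimension $d+O(\eps^4)$. For $d>4$ the same method gives the exact slope of the optimal bound at the free point. The idea is to impose complete monotonicity after acting with Laplacians on the external fields.
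\end{abstract}

\section{Introduction}

The bootstrap program constrains a conformal field theory (CFT) by means of crossing symmetry (CS) and reflection positivity (RP). Its basic result is an upper bound on the dimension $\Delta_{\min}$ of the lightest non-identity scalar in the OPE of a scalar $\phi$, of dimension $\Delta_0$, with itself \cite{RRTV}.

Lanosa, Leston and Passaglia \cite{LLP} proposed a direct route to such constraints. RP makes the 4-point function of aligned points a completely monotonic (CM) function of $\rho=-\log x$, with $x$ the cross-ratio. Requiring this of the crossed channel forces light fields into the OPE. Their conclusion rests on a numerical inspection of finitely many spins and does not single out spin zero. As they note, it is weaker than the bounds from the usual sum rule.

The strongest known bounds on $\Delta_{\min}$ for $d>2$ are numerical \cite{RRTV,RV,PSV,Ising3d}; see \cite{Reehorst} for certified numerics in $d=3$ and \cite{MP} for exact bounds in $d=1$. For $d<4$ the numerical bound has a kink which follows the Wilson--Fisher fixed point, and the extremal solution there contains a stress tensor \cite{Fractional}. The authors of \cite{Fractional} asked for an analytic understanding of these kinks. There are several analytic derivations of the Wilson--Fisher data \cite{RT,GKSS,AHL,CPSZ}. They start from an expansion around the free spectrum, so they determine one solution but do not bound the others.

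Here we show that complete monotonicity leads to a bound with a corner at the right place. Write
$$\nu=\frac{d-2}{2},\qquad \eps=4-d,\qquad \Delta_0=\nu+\gamma,\qquad \gWF=\frac{\eps^2}{108}+\frac{109\,\eps^3}{11664}.$$
By a \emph{positive solution} we mean a solution of CS with non-negative squared OPE coefficients, obeying the unitarity bounds (Definition \ref{def}). This is the class bounded in \cite{RRTV,Fractional}.

\begin{theorem}\label{main}
There are constants $c,C,\eps_0>0$ such that every positive solution with $0<\eps,\gamma<\eps_0$ obeys
\begin{equation}\label{bound}
\Delta_{\min}\le d-2+\frac{\eps}{3}+\frac{\eps^2}{9}+\frac{2\gamma}{3}-\frac{c}{\eps}\max(\gWF-\gamma,0)+C\Big(\eps^3+\frac{\gamma^2}{\eps}\Big).
\end{equation}
\end{theorem}

Apart from the error term, the slope of the rhs drops from order $1/\eps$ to $2/3$ at
\begin{equation}\label{corner}
\gamma=\gWF,\qquad \Delta_{\min}=\Delta_{\rm WF}\equiv d-2+\frac{\eps}{3}+\frac{19\,\eps^2}{162}.
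\end{equation}
These are the three-loop and two-loop Wilson--Fisher values \cite{Wilson}. In the long-range Ising model \cite{FMN,BehanLRI}, with $\eps'=d-4\Delta_0=\eps-4\gamma$, one has
$$\Delta_{\phi^2}=2\Delta_0+\frac{\eps'}{3}+\big[\psi(1)-2\psi(d/4)+\psi(d/2)\big]\frac{\eps'^2}{9}+O(\eps'^3).$$
For $\gWF\le\gamma=O(\eps^2)$ this equals the rhs of (\ref{bound}) up to $O(\eps^3)$.

\begin{corollary}\label{cor}
Suppose that a family of positive solutions has $\gamma\le\gWF+O(\eps^4)$ and $\Delta_{\min}\ge\Delta_{\rm WF}-O(\eps^3)$ as $\eps\to0^+$. Then both inequalities are equalities to these orders, and the OPE contains a spin two primary of dimension $d+O(\eps^4)$.
\end{corollary}

The proof also gives information at fixed dimension.

\begin{theorem}\label{fixed}
For each $d>4$ there are $C,\gamma_0>0$ such that every positive solution with $0<\gamma<\gamma_0$ obeys $\Delta_{\min}\le2\Delta_0+C\gamma^2$.
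\end{theorem}

The generalized free field has $\Delta_{\min}=2\Delta_0$, so for $d>4$ the optimal bound leaves the free point with slope exactly $2$.

The strategy is as follows. At $\gamma=0$ the field $\nabla^2\phi$ transforms as a primary, a fact exploited in \cite{RT}. Acting with Laplacians on the CS equation therefore gives new equations, with their own RP inequalities. We integrate the 4-point function of $\nabla^2\phi$ against a kernel whose partial waves are all positive, and complete monotonicity fixes the sign of the result. Integrated 4-point functions are familiar from sum rules for anomalies and beta functions \cite{GLL,BBR,BehanODE}. What we need in addition is this sign, and error estimates that are uniform over all solutions.

{\bf Organization of the paper}: Section \ref{sec:RP} collects the RP inequalities. Section \ref{sec:free} uses them to determine the 4-point function up to $O(\gamma)$. In section \ref{sec:comb} we derive two sum rules and prove the theorems. Estimates on conformal blocks are proved in the appendix.

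\section{RP inequalities on the cylinder}\label{sec:RP}

\subsection{Positive solutions and complete monotonicity}

The dimension $d>2$ is a real number. We use
$$z=re^{i\theta},\quad r=e^{-\rho},\quad u=z\bar z,\quad v=(1-z)(1-\bar z),\quad s^2=v/r=2\cosh\rho-2\cos\theta .$$
All functions are symmetric under $z\leftrightarrow\bar z$, and we usually omit the argument $\bar z$. The three channels are labelled by $p\in\{0,1,\infty\}$:
$$S_0[f]=r^{-\nu}f(z),\qquad S_1[f]=s^{-2\nu}f(1-z),\qquad S_\infty[f]=r^{\nu}f(1/z).$$
We say that $f$ \emph{has weight} $\nu+\gamma$ if it satisfies the CS equations
\begin{equation}\label{CS}
r^{-\gamma}S_0[f]=s^{-2\gamma}S_1[f]=r^{\gamma}S_\infty[f].
\end{equation}
For example, $(u^2/v)^{\alpha/3}$ has weight $\alpha$.

Let $P_j=C_j^\nu(\cos\theta)/C_j^\nu(1)$. Then $r^jP_j$ is a polynomial in $z,\bar z$ with non-negative coefficients of sum one, and the coefficient of $z^j$ is $\zeta_j=(\nu)_j/(2\nu)_j$. The conformal block of a field $O=(\Delta,\ell)$ has the expansion \cite{DO,HR}
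\begin{equation}\label{modes}
G_O=\sum_{n,j}A_{n,j}\,r^{\Delta+n}P_j,\qquad A_{0,j}=\delta_{j\ell},\qquad A_{n,j}\ge0\qquad(r<1).
\end{equation}
Thus each partial wave of a positive sum of blocks is a CM function of $\rho$. Setting $\theta=0$ gives the property used in \cite{LLP}; see also \cite{HJK}.

\begin{definition}\label{def}
A positive solution is a real-analytic function $g$ on $\mathbb C\setminus\{0,1\}$, of weight $\Delta_0$, given off the cut $[1,\infty)$ by a convergent series $g=1+\sum_Oa_OG_O$. Here $a_O>0$, $\ell$ is even, $\Delta>\nu$ for $\ell=0$, and $\Delta\ge\ell+2\nu$ for $\ell\ge2$.
\end{definition}

We put $y=\Delta-\ell-2\nu$. The number $y_{\min}=\Delta_{\min}-2\nu$ is the infimum of $y$ over the scalars in the sum. If $y_{\min}<0$ the theorems hold trivially (for small $c$), so \emph{from now on $y\ge0$ for all exchanged fields}.

Our reference solution is the generalized free field $g_*=1+u^{\Delta_0}+(u/v)^{\Delta_0}$. It is a positive solution with $y\in2\gamma+2\mathbb N_0$, and its lightest scalar has $a=2$ \cite{FK}.

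Constants $c,C$ and symbols $O(\cdot)$ never depend on the solution or on the exchanged field. They are locally uniform in $d$, except where $d>4$ is fixed. Unless a dependence on $r$ is shown, they are locally uniform in $z\neq0,1$.

\subsection{RP for the Laplacian of the field}

The conformal Laplacian on the cylinder is
$$\Box=\partial_\rho^2+\partial_\theta^2+2\nu\cot\theta\,\partial_\theta-\nu^2,\qquad \Box\, r^\alpha P_j=\big(\alpha^2-(j+\nu)^2\big)r^\alpha P_j .$$
Define $\cD=\Box^2s^4\Box^2$, as well as $W_0=r^{-2}S_0$, $W_1=s^{-4}S_1$, $W_\infty=r^2S_\infty$, and
$$q=y\,(y-2)(\Delta+\ell-2)(\Delta+\ell).$$
There is a differential operator $\cQ$, commuting with $z\to z/(z-1)$, such that
\begin{equation}\label{inter}
s^4\Box^2S_1[G_O]=q\,S_1[G_O],\qquad \cD S_p[f]=W_p[\cQ f],\qquad \cQ G_O=q^2G_O .
\end{equation}

To see this, first take $d$ to be an integer. The Laplacian maps primaries of dimension $\nu$ to primaries of dimension $\nu+2$. Hence $\nabla_1^2\nabla_2^2$ commutes with the Casimir of the pair $(12)$ and multiplies a block of that channel by a constant. On the leading term $|x_{12}|^{\Delta-2\nu}P_\ell$, the first Laplacian gives $y(\Delta+\ell)$ and the second gives $(y-2)(\Delta+\ell-2)$. The constant is therefore $q$. Since $\Box^2$ represents the Laplacians of the two fields at finite points of the cylinder, this is the first identity.

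The factor $s^4$ exchanges these two fields with the two at the ends of the cylinder. So $\cD$ represents the permutation invariant operator $\nabla_1^2\nabla_2^2\nabla_3^2\nabla_4^2$, and the other statements follow. They are all identities between coefficients rational in $d$, so they hold for real $d$.

Now let $F_O=s^4\Box^2S_0[G_O]$. Comparing coefficients in $\Box^2F_O=q^2W_0[G_O]$ gives
\begin{equation}\label{F}
F_O=\sum_{n,j}B_{n,j}\,r^{\Delta+n-\nu-2}P_j,\qquad
B_{n,j}=\frac{q^2A_{n,j}}{(\Delta+n-j-2\nu-2)^2(\Delta+n+j-2)^2}\ge0,
\end{equation}
understood by continuity in $\Delta$ where the denominator vanishes. This is RP for $\langle\nabla^2\phi\;\phi\;\phi\;\nabla^2\phi\rangle$.

\subsection{Size of the conformal blocks}

Let $z=4\varrho/(1+\varrho)^2$ with $|\varrho|<1$, and let $\Omega=\{z:|\varrho|<0.28\}$, which lies in $\mathrm{Re}\,z<1$. We have $|\varrho|+|\varrho|^{-1}=2(1+|1-z|)/|z|$. So $|z|\le\min(1,|1-z|)$ implies $|\varrho|\le2-\sqrt3<0.28$, and the sets $\Omega$, $1-\Omega$, $1/\Omega$ cover the Riemann sphere. Put
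$$w=y^2\quad(\ell=0),\qquad w=y\quad(\ell\ge2).$$
The following lemma is proved in the appendix.

\begin{lemma}\label{blocks}
Fix a sufficiently small $\eta>0$, with $3\eta<2\nu$.
\begin{enumerate}
\item[(a)] $G_O$ is continuous in $\nu$ and holomorphic in $y$ within distance $\eta$ of $[0,\infty)$. In that range $G_O$ and each of its $(\rho,\theta)$-derivatives is $O(1.15^{\mathrm{Re}\Delta}\,r^{2\nu-\eta})$ on $\Omega$. They are also $O(1.15^{\mathrm{Re}\Delta})$ for independent $z,\bar z$ in compact subsets of $(0,\frac12]$.
\item[(b)] With $h=(\Delta+\ell)/2$ one has $A_{n,\ell+n}=\frac{\zeta_\ell}{\zeta_{\ell+n}}\frac{(h)_n^2}{n!(2h)_n}$. Each of the other $A_{n,j}$ vanishes at least as fast as $w$ when $y\to0$.
\item[(c)] $G_O(8/9)\ge c\,1.3^\Delta$ and $F_O(9/10)\ge c\,w\,1.3^\Delta$.
\end{enumerate}
\end{lemma}

By (a), (b) and the Schwarz lemma in $y$, the ratio $F_O/w$ is continuous at $y=0$, and on $\Omega$
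\begin{equation}\label{source}
\Box S_0[G_O]=2y\,\delta_{\ell0}\;r\partial_rS_0[G_{2\nu,0}]+O(w\,1.15^\Delta r^{\nu-\eta}).
\end{equation}
Summing the series in (b) gives
\begin{equation}\label{beta}
G_{2\nu,0}=r^{2\nu}\big\langle(1-\xi z-(1-\xi)\bar z)^{-\nu}\big\rangle,\qquad
S_1[G_{2\nu,0}]=1+\frac{\nu^2\theta^2}{2(2\nu+1)}+O(\theta^4).
\end{equation}
The average is over $0<\xi<1$ with density proportional to $[\xi(1-\xi)]^{\nu-1}$. The second function does not depend on $\rho$.

\subsection{A kernel with positive partial waves}

Define, with $J=j+\nu$,
\begin{equation}\label{kappa}
\kappa_0=\int_{|\rho|}^\infty\frac{t\,dt}{(2\cosh t-2\cos\theta)^\nu}
=\sum_j\frac{1+J|\rho|}{J^2}\,e^{-J|\rho|}\,C_j^\nu(\cos\theta).
\end{equation}
It is smooth for $z\neq0,1$. Integrals over the cylinder use $d\rho$ times the probability measure proportional to $\sin^{2\nu}\theta\,d\theta$ on $[0,\pi]$, for which $\Box$ is symmetric. From the series,
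\begin{equation}\label{green}
\Box\kappa_0=-2s^{-2\nu},\qquad \Box^2\kappa_0=4\nu\,\delta_{z=1}.
\end{equation}

Let $\hat\kappa$ denote $\kappa_0$ at $d=4$. With $L(z)=\mathrm{Li}_2(z)+\frac12\log z\log(1-z)$,
$$2i\sin\theta\;\hat\kappa=L(z)-L(\bar z)+\tfrac12\big[\log\bar z\log(1-z)-\log z\log(1-\bar z)\big].$$
So $\hat\kappa\sin\theta$ is the Bloch--Wigner function, whose symmetries say that $r\hat\kappa$ has weight $1$. At $d=4$ we also have
\begin{equation}\label{four}
-r\hat\kappa=\partial_\Delta G_{2,0}-G_{2,0},\qquad \cD(\hat\kappa\log u)=\cD(\hat\kappa\log v)=0 .
\end{equation}
The first equation follows by comparing (\ref{kappa}) with Lemma \ref{blocks}(b). For the second, note that at $d=4$
$$\sin\theta\;\cD\,\frac1{\sin\theta}=256\,D_zD_{\bar z},\qquad D_z=(z\partial_z)^2\frac{(1-z)^2}{z}(z\partial_z)^2,$$
and that $D_z$ annihilates $1$, $\log z$, $\log(1-z)$ and $L$. After multiplication by $\log u$ or $\log v$, each term of $\hat\kappa\sin\theta$ still has one of its two factors in this list.

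Finally we need $\kappa_0$ near $s=0$. Using $x^2=2\cosh t-2\cos\theta$ as the variable, $\kappa_0=\int_s^\infty\frac{t}{\sinh t}\,x^{\eps-1}dx$. Hence
\begin{equation}\label{near}
\kappa_0=\frac{1-s^\eps}{\eps}+c_\eps+O(s)\quad(0\le\eps\le\tfrac12),\qquad
\kappa_0=\frac{s^{4-d}}{d-4}\big(1+O(s^{\alpha})\big)\quad(d>4),
\end{equation}
for some $\alpha>0$, with $c_\eps$ smooth in $\eps$. At $\theta=0$ one has $\hat\kappa=\rho/(e^\rho-1)-\log(1-e^{-\rho})$, so $c_\eps=1+O(\eps)$.

\section{RP of the 4-point function near the free field}\label{sec:free}

We measure a positive solution by
$$Z=1+\sum a\,1.2^\Delta,\qquad Y=\sum_{\ell=0}a\,y,\qquad X=\sum a\,w\,1.2^\Delta+|\eps|\,Y,\qquad N=\sum a\,q^2\,1.2^\Delta .$$
These sums converge by Lemma \ref{blocks}(c).

\subsection{Positivity conditions on the light cone}

\begin{lemma}\label{light}
$X\le C\gamma Z$ for $0<\gamma\le1$.
\end{lemma}

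\begin{proof}
Apply $s^4\Box^2$ to $S_0[g]=(r/s^2)^\gamma S_1[g]$. Since (\ref{modes}) has positive coefficients, both channels converge for independent $z,\bar z$ near $(0,1)$. By (\ref{inter}), for $z,\bar z\in[\frac9{10},1)$,
\begin{equation}\label{Feq}
\sum a\,F_O=\sum a\,q\,S_1[G_O]+O(\gamma Z).
\end{equation}

Suppose that $\gamma Z/X\to0$ along a sequence of solutions, with $d$ convergent. Pass to a subsequence along which the measures $X^{-1}\sum a\,w\,\delta_O$ and $X^{-1}\sum a\,q\,\delta_O$ have vague limits $\mu\ge0$ and $\lambda$. This is possible for the second one because $|q|\le C(1+\Delta)^4w+4\nu|\eps|y\,\delta_{\ell0}$.

The same inequality and Lemma \ref{blocks}(a) control the tail of the rhs of (\ref{Feq}) and show that it is $O(X)$. So the lhs is $O(X)$ at every $z=\bar z=x'<1$. For $z,\bar z\le x<x'$, positivity in (\ref{F}) gives $F_O(z,\bar z)\le C(x/x')^\Delta F_O(x',x')$, which controls the tail of the lhs. Hence
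$$\int\frac{F_O}{w}\,d\mu=\int S_1[G_O]\,d\lambda .$$

Put $z=e^{-\sigma}$ and let $\bar z\to1$. By monotone convergence the lhs becomes $f(\sigma)=\int e^{-\alpha\sigma}dm(\alpha)$, where $m\ge0$ vanishes only if $\mu$ does. On the rhs, $(1-\bar z)^{-\nu}G_O(1-z,1-\bar z)$ decreases, and it tends to zero unless $y=0$. Let $\lambda_\ell$ be the mass of $\lambda$ at $(2\nu+\ell,\ell)$ and let $k_h(x)=x^h\,{}_2F_1(h,h;2h;x)$. Then
$$f(\sigma)=\sum_\ell\lambda_\ell\,\zeta_\ell\,\frac{z^{\nu/2}k_{\nu+\ell}(1-z)}{(1-z)^\nu}
=\lambda_0+\Big(\zeta_2\lambda_2-\frac{\nu^2\lambda_0}{8(2\nu+1)}\Big)\sigma^2+O(\sigma^3),$$
and this function is analytic at $\sigma=0$. Positivity of $m$ requires $f\ge0$ and $f''\ge0$. But $\lambda_2\le0$, since $q\le0$ for $\ell=2$ and $0\le y\le2$. Therefore $\lambda_0=0$, so $m=0$ and $\mu=0$.

By Lemma \ref{blocks}(c) and (\ref{Feq}), $\sum a\,w\,1.3^\Delta=O(X)$. Together with $\mu=0$ this gives $\sum a\,w\,1.2^\Delta=o(X)$, and so $|\eps|Y/X\to1$. Since $q=4\nu\eps y+O(y^2)$ for scalars near $y=0$, we get $\lambda_0=\pm4\nu$. This is a contradiction.
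\end{proof}

\subsection{The 4-point function up to order $\gamma$}

From now on we consider two regimes, with $\gamma$ small in both. Either $\eps\ge0$ is small, or $d>4$ is fixed. In the first we define
$$g_1=-(u^2/v)^{(\Delta_0-1)/3}\,r\hat\kappa,$$
which has weight $\Delta_0$. In the second we set $g_1=0$.

\begin{lemma}\label{rigid}
We have $Z=O(1)$, $X=O(\gamma)$, $Y=O(\sqrt\gamma)$, and
\begin{equation}\label{form}
g=g_*+Yg_1+O(\gamma),\qquad \sum_{\ell=0}a=2-Y+O(\gamma),\qquad \sum_{\ell=2}a=\nu^2+O(Y+\gamma).
\end{equation}
\end{lemma}

\begin{proof}
We start with a maximum principle. Let $R$ have weight $\Delta_0$, with $2\gamma<\eta$. Suppose that on $\Omega$ we have $|\Box S_0[R]|\le Mr^{\nu-\eta}$ and $|R|+|\partial_\rho R|\le M'r^{2\nu-\eta}$. We claim that
\begin{equation}\label{max}
R=O(M+\gamma M').
\end{equation}

The flat Laplacian is $\nabla^2=r^{-\nu-2}\Box\,r^\nu=\partial_1^2+\partial_2^2+2\nu x_2^{-1}\partial_2$, with $z=x_1+ix_2$. On smooth functions even in $x_2$ it is non-positive at a local maximum, including on the axis. The function $f=r^{-2\Delta_0}R$ satisfies $f(z)=f(1-z)=R(1/z)$. Estimating on $\Omega$, $1-\Omega$ and $1/\Omega$ in turn gives, everywhere,
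$$|\nabla^2f|\le C(M+\gamma M')\big(|z|^{-2-2\eta}+|1-z|^{-2-2\eta}\big).$$
Now $\nabla^2|z|^{-2\eta}=-4\eta(\nu-\eta)|z|^{-2-2\eta}$. So for large $C'$ the two functions
$$\pm f-C'(M+\gamma M')\big(|z|^{-2\eta}+|1-z|^{-2\eta}\big)$$
have positive Laplacian. They tend to $-\infty$ at $0$ and $1$, and to zero at infinity. They are therefore non-positive, which proves (\ref{max}).

Take first $R=g-g_*$. Direct differentiation gives $\Box S_0[g_*]=O(\gamma r^\nu)$ on $\Omega$. By (\ref{source}) we may take $M=C(X+Y+\gamma)$ and $M'=CZ$. Cauchy--Schwarz gives $Y\le\sqrt{XZ}$. Lemmas \ref{blocks}(c) and \ref{light} now give
$$cZ\le g(8/9)\le C+C\sqrt\gamma\,Z .$$
The bounds on $Z$, $X$ and $Y$ follow. In particular
\begin{equation}\label{epsY}
|\eps|\,Y=O(\gamma).
\end{equation}

For fixed $d>4$ this already gives $g=g_*+O(\gamma)$. Near $d=4$ take $R=g-g_*-Yg_1$. By (\ref{beta}) and (\ref{green}), both $2r\partial_rS_0[G_{2\nu,0}]$ and $\Box S_0[g_1]$ equal $2s^{-2}+O((\eps+\gamma)r^{\nu-\eta})$ on $\Omega$. The terms proportional to $Y$ cancel up to $O(\gamma)$, by (\ref{epsY}). So $M=O(\gamma)$ and $R=O(\gamma)$.

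Finally, on the circle $r=\frac12$, Taylor expansion in $y$ gives
$$g=1+\sum a\,G_{2\nu+\ell,\ell}+Y\partial_\Delta G_{2\nu,0}+O(\gamma).$$
Its $P_0$ component is $1+r^{2\nu}(\sum_{\ell=0}a+Y\log r)+O(\gamma)$. That of $g_*+Yg_1$ is $1+r^{2\nu}(2+Y\log r-Y)+O(\gamma)$. The $P_2$ components give
$$\tfrac12\nu(\nu+1)\sum_{\ell=0}a+\sum_{\ell=2}a=\nu(2\nu+1)+O(Y+\gamma).$$
This proves (\ref{form}).
\end{proof}

\section{Combining the RP inequalities with crossing symmetry}\label{sec:comb}

\subsection{Warming up with the leading order}

This subsection is heuristic and is not used in the proofs. Neglect $\gamma$ and integrate $\cD S_0[g]$ against $\kappa_0$. Formally the result is zero, since $\cD\kappa_0=0$. A scalar with small $y$ contributes about $16\,a\,y(3y-\eps)$. The other fields together contribute a non-negative amount, because the partial waves in (\ref{modes}) and (\ref{kappa}) are all non-negative. So some scalar has $y\le\eps/3$.

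The difficulty is that we do not know the sign of each block's contribution. It is only known for sums which satisfy CS, and here CS holds only approximately.

\subsection{General procedure: two sum rules}

Besides $\kappa_0$ we use its spin two partner $\kappa_2=(\partial_\rho^2-\Box/d)\kappa_0$. Choose a smooth partition of unity $\chi_0,\chi_1,\chi_\infty$ subordinate to $\Omega$, $1-\Omega$, $1/\Omega$, so that $\chi_p=1$ near $z=p$. For $i=0,2$ define
\begin{equation}\label{omega}
\omega_i[f]=\sum_p\int\cD(\chi_p\kappa_i)\,S_p[f],
\end{equation}
where the derivatives are taken on $\mathbb C\setminus\{0,1\}$. The three functions $\cD(\chi_p\kappa_i)$ are smooth and compactly supported there, and they add up to zero. So $\omega_i$ vanishes on functions of weight $\nu$. On functions of weight $\Delta_0$ it is $O(\gamma\sup|f|)$, with the supremum taken over a fixed compact set. By Lemma \ref{blocks}(a) it can be applied to the OPE term by term.

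\subsubsection{Action on the blocks}

For large $\Delta$, integration by parts and (\ref{inter}) give
\begin{equation}\label{I}
\omega_i[G_O]=q^2I_i(O),\qquad I_i(O)=\sum_p\int\chi_p\,\kappa_i\,W_p[G_O].
\end{equation}
This extends to all $y\ge0$ by analytic continuation. The integral $I_0$ converges absolutely for $\Delta>\max(2,2\nu)$, and $I_2$ does so for $\Delta>d$. At a fixed distance above these thresholds they are $O(1.15^\Delta)$.

It remains to find the poles. We write $\omega_i(y,\ell)=\omega_i[G_O]$. For scalars $q=-Q\,y(y-\eps)$, where $Q=4\nu+\eps y-y^2$.

For a scalar, the points $z=0$ and $z=\infty$ each contribute $\nu^{-2}\int_0^\infty(1+\nu\rho)e^{-(y-\eps)\rho}d\rho$ to the singular part of $I_0$. Near $z=1$ we have $W_1[G_O]=s^{\Delta-d-2}(1+O(s))$, and the measure is $s^{d-1}(1+O(s))\,ds$. By (\ref{near}), for small $\eps\ge0$ and $y\le1$,
\begin{equation}\label{poles}
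I_0=\frac{2}{\nu(y-\eps)^2}+\frac1{y(y-\eps)}+\frac{2\nu^{-2}+c_\eps}{y-\eps}+O(1).
\end{equation}
Therefore
\begin{equation}\label{w0}
\omega_0(y,0)=Q^2\,y\,\big[3y-\eps+3y^2-2\eps y+O\big(y(y+\eps)^2\big)\big].
\end{equation}
For fixed $d>4$ we get instead
\begin{equation}\label{poles5}
I_0=\frac1{(d-4)\,y}+O(1).
\end{equation}

We need $\omega_2$ only for small $\eps$. The $P_0$ component of $\kappa_2$ is $\nu(|\rho|-2/d)e^{-\nu|\rho|}$. So for a scalar the points $0$ and $\infty$ contribute
$$\frac{2\nu}{(y-\eps)^2}-\frac{4\nu}{d\,(y-\eps)}+O(1)$$
to $I_2$. By (\ref{inter}), the $p=1$ term of $\omega_2$ is $q\,T$, where $T=\int\Box^2(\chi_1\kappa_2)\,S_1[G_O]$ is holomorphic in $y$. When $y=0$ or $y=2$, the function $S_1[G_O]$ is smooth at $z=1$ and is annihilated by $\Box^2$. Then (\ref{green}) gives
$$T=-4\nu\,(\partial_\rho^2-\Box/d)\,S_1[G_O]\Big|_{z=1}.$$

For scalars this vanishes at $y=0$ by (\ref{beta}), and at $y=2$ because there $S_1[G_O]=\rho^2+\theta^2+O(s^3)$. For $\eps>0$ it also vanishes at $y=\eps$, since by power counting the $p=1$ part of $I_2$ can only have poles at integer $y$. So $T=O(q)$ for scalars with bounded $y$, uniformly in $\eps$. For $\ell=2$ and $y=0$ we have $S_1[G_O]=\rho^2-\theta^2/(d-1)+O(s^3)$, so $T=-8\nu$. Thus, for $y\le1$,
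\begin{equation}\label{w2}
\omega_2(y,0)=2\nu Q^2y^2\Big[1-\frac2d(y-\eps)\Big]+O(q^2),\qquad
\omega_2(y,2)=16\nu\,d(d+2)\,y+O(q^2).
\end{equation}
For all other fields $\omega_2=O(q^2\,1.15^\Delta)$. The case $\eps=0$ follows by continuity.

\subsubsection{Action on $g_*$ and $g_1$}

Two Laplacians acting on $S_0[u^{\Delta_0}]=r^{\nu+2\gamma}$ produce a factor $O(\gamma^2)$. The term $(u/v)^{\Delta_0}$ is the image of $u^{\Delta_0}$ under $z\to z/(z-1)$. Hence
\begin{equation}\label{Qgff}
\cQ g_*=O(\gamma^2).
\end{equation}
By Lemma \ref{blocks}(c), the solution $g_*$ has $N=O(\gamma^2)$. So only its lightest fields of spins $0$ and $2$ contribute to $\omega_i$ at order $\gamma$. They have $y=2\gamma$, and their coefficients are $2$ and $\nu^2+O(\gamma)$.

Near $d=4$, the function $g_1$ is $(u^2/v)^{\gamma/3}$ times a function of weight $\nu$. So
$$\omega_i[g_1]=\frac\gamma3\,\omega_i[g_2]\Big|_{d=4}+O(\gamma^2+\gamma\eps),\qquad g_2=-r\hat\kappa\,\log(u^2/v).$$
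We evaluate this at $d=4$. There, with $P_2$ a function of $\arg\varrho$ and $B$ a function of $\Delta$ alone,
\begin{align*}
G_{\Delta,0}&=(4|\varrho|)^\Delta\Big[1+|\varrho|^2\Big(B+\frac{3\Delta}{2(\Delta+1)}P_2\Big)+O(|\varrho|^4)\Big],\\
\log(u^2/v)&=4\log(4|\varrho|)+|\varrho|^2(6P_2-2)+O(|\varrho|^4).
\end{align*}
The first line is eq.~(3.14) of \cite{HR}.

Through order $|\varrho|^4$, we can expand $g_2$ in the blocks $(2,0)$, $(4,0)$, $(4,2)$ and their first two $\Delta$-derivatives. By (\ref{four}), $\cQ g_2=0$. This excludes second derivatives at $(4,0)$ and $(4,2)$, where $q^2$ has exactly a double zero. The leading order gives $4\partial_\Delta^2G_{2,0}-4\partial_\Delta G_{2,0}$. The coefficient of $16|\varrho|^4\log(4|\varrho|)P_2$ is $-8/3$ in this combination and $+8/3$ in $g_2$. Therefore
$$g_2=4\,\partial_\Delta^2G_{2,0}+\tfrac13\,\partial_\Delta G_{4,2}+\dots+O(r^6\log^2r).$$

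The dots stand for multiples of $\partial_\Delta G_{2,0}$, $G_{4,0}$, $\partial_\Delta G_{4,0}$ and $G_{4,2}$, on which both functionals vanish. The remainder is annihilated by $\cQ$ and decays fast enough to integrate (\ref{omega}) by parts, so it does not contribute either. By (\ref{w0}) and (\ref{w2}),
$$\omega_0[g_2]=4\cdot96=384,\qquad \omega_2[g_2]=4\cdot64+\tfrac13\cdot384=384 .$$

\subsubsection{The sum rules}

Apply $\omega_i$ to $g-g_*-Yg_1$, which has weight $\Delta_0$ and is $O(\gamma)$. Using (\ref{epsY}), we obtain near $d=4$
\begin{align}
\sum a\,\omega_0&=2\,\omega_0(2\gamma,0)+128\,\gamma Y+O(\gamma^2),\label{sr0}\\
\sum a\,\omega_2&=32\nu^3d(d+2)\,\gamma+128\,\gamma Y+O(\gamma^2).\label{sr2}
\end{align}
Equation (\ref{sr0}) also holds for fixed $d>4$, where $\gamma Y=O(\gamma^2)$.

\subsection{The sign of the remaining fields}

Given a large number $K$, call a field \emph{light} if $\ell=0$ and $y<K^{-2}$.

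\begin{lemma}\label{sign}
For all sufficiently large $K$ the following holds. Let $\gamma\le1/K$, and let either $0\le\eps\le K^{-2}/2$ or $d>4$ be fixed. Then
\begin{equation}\label{coerc}
K\sum_{\rm light}a\,q^2+\sum_{\rm not\ light}a\,\omega_0\ \ge\ \frac NK-K\gamma^2 .
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1: approximate CS.} For a test function $\psi$ supported in a fixed compact subset of $\mathbb C\setminus\{0,1\}$,
\begin{equation}\label{approx}
\int\psi\;\cD\big(S_p[g]-S_0[g]\big)=O(\gamma^2\|\psi\|_{C^8}).
\end{equation}
To see this, split $g$ as in (\ref{form}). For $g_*$ use (\ref{Qgff}). For $Yg_1$, equations (\ref{CS}) and (\ref{four}) give $O(Y\gamma(\gamma+\eps))$, which is $O(\gamma^2)$. For the remainder, integrate by parts and use (\ref{CS}).

{\bf Step 2: control of the tails.} For every $0<x<1$,
\begin{equation}\label{tail}
\sum a\,q^2G_O(x)\le C_x(N+\gamma^2).
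\end{equation}
Take $x<x'<1$ and $\psi=\beta(\rho)P_j$, where $\beta\ge0$ is a bump function supported in $x'<r<1$. Insert $1=\sum_p\chi_p$ in $\int\psi\,\cD S_0[g]$, and use (\ref{approx}) to evaluate each piece in its own channel. By Lemma \ref{blocks}(a) the result is $O((1+j)^8(N+\gamma^2))$. On the other hand, we can evaluate the same integral with (\ref{modes}), where all terms are non-negative. This gives
$$\sum a\,q^2\sum_nA_{n,j}\,x'^{\Delta+n}\le C(1+j)^C(N+\gamma^2).$$
Since $\Delta+n\ge j$, replacing $x'$ by $x$ gains a factor $(x/x')^j$. Summing over $j$ gives (\ref{tail}).

{\bf Step 3: a limiting solution.} Suppose that (\ref{coerc}) fails along a sequence with $K\to\infty$. Let $I^K=K$ on light fields and $I^K=I_0$ on the others. By (\ref{poles}) and (\ref{poles5}), $I^K\ge-C\,1.15^\Delta$ with $C$ independent of $K$. Thus
$$-CN\le\sum a\,q^2I^K<\frac NK-K\gamma^2,$$
so $N>0$ and $\gamma^2/N\to0$. A subsequence of $N^{-1}\sum a\,q^2\delta_O$ converges vaguely to a measure $m\ge0$. By (\ref{tail}) and Lemma \ref{blocks}(c), $\int1.2^\Delta dm=1$.

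The limiting dimension is $d\ge4$. There $I_0$ converges absolutely except at $O=(2\nu,0)$, where we set $I_0=+\infty$. Again by (\ref{poles}) and (\ref{poles5}), $I^K\to+\infty$ when $K\to\infty$ and $O\to(2\nu,0)$ together. Fatou's lemma then gives
\begin{equation}\label{neg}
\int I_0\,dm\le0 .
\end{equation}

{\bf Step 4: complete monotonicity.} By (\ref{approx}) and (\ref{tail}), the three functions $\int W_p[G_O]\,dm$ agree on overlaps. They define a continuous function $W$ on $\mathbb C\setminus\{0,1\}$. It is even in $\rho$, and it is given by the $p=0$ integral on all of $r<1$.

Putting absolute values inside the integral $I_0$ changes it by at most $C\,1.15^\Delta$. Indeed, its only unbounded part comes from scalars near $z=p$, where their blocks are positive. So (\ref{neg}) allows us to use Fubini's theorem, and
$$\int I_0\,dm=\int\kappa_0\,W .$$
For each $\rho>0$, the partial waves of $W$ are non-negative and not all zero, by (\ref{modes}). Those of $\kappa_0$ are strictly positive, by (\ref{kappa}). Hence $\int\kappa_0W>0$, which contradicts (\ref{neg}).
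\end{proof}

We now fix a large $K$ and let constants depend on it. Since $X=O(\gamma)$, the scalars that are not light contribute $O(\gamma)$ to $\sum a$ and to $Y$. So (\ref{form}) gives
\begin{equation}\label{norm}
\sum_{\rm light}a\,y=Y+O(\gamma),\qquad \sum_{\rm light}a\,(1+y)=2+O(\gamma).
\end{equation}
Combining (\ref{sr0}) with (\ref{coerc}),
\begin{equation}\label{master}
\sum_{\rm light}a\,(\omega_0-Kq^2)+\frac NK\le2\,\omega_0(2\gamma,0)+128\,\gamma Y+O(\gamma^2).
\end{equation}

\subsection{Case $d=4-\eps$}

\subsubsection{The branch to the right of the corner}

By (\ref{w0}), $2\omega_0(2\gamma,0)=-64\gamma\eps+O(\gamma^2+\gamma\eps^2)$. By (\ref{norm}) and (\ref{epsY}), we may replace $64\gamma\eps$ by $32\gamma\eps\sum_{\rm light}a$. For a suitable constant $C_0$, (\ref{master}) becomes
\begin{equation}\label{Phi0}
\sum_{\rm light}a\,\Phi_0(y)+\frac NK\le0,\qquad
\Phi_0=\omega_0(y,0)-Kq^2-128\gamma y+32\gamma\eps-C_0\gamma(\gamma+\eps^2).
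\end{equation}
So some light field has $\Phi_0(y)\le0$.

For large $K$, (\ref{w0}) gives $\omega_0-Kq^2\ge Q^2y(2y-\eps)$ on the light range. Hence $\Phi_0(y)\le0$ implies
\begin{equation}\label{crude}
y\le C(\eps+\gamma).
\end{equation}
This proves (\ref{bound}) when $\gamma\ge\eps$.

Now let $\gamma\le\eps$, and suppose that $\Phi_0(y)\le0$ with $y\ge\eps/3$. Then $y=O(\eps)$. Dividing by $Q^2y$, and using $2\gamma\eps\le\eps^3+\gamma^2/\eps$, we get
$$3y-\eps+3y^2-2\eps y\le8\gamma-\frac{2\gamma\eps}{y}+O\Big(\eps^3+\frac{\gamma^2}{\eps}\Big).$$
This gives first $y=\eps/3+O(\eps^2+\gamma)$. Substituting this into the nonlinear terms gives $3y\le\eps+\eps^2/3+2\gamma+O(\eps^3+\gamma^2/\eps)$. Thus, for a suitable $C_1$, we have $\Phi_0(y)>0$ for all light $y\ge y_+$, where
$$y_+=\frac\eps3+\frac{\eps^2}9+\frac{2\gamma}3+C_1\Big(\eps^3+\frac{\gamma^2}\eps\Big).$$
Hence $y_{\min}\le y_+$, which is (\ref{bound}) for $\gamma\ge\gWF$.

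\subsubsection{The position of the corner}

Let $\gamma\le\eps^2$ and put $\delta=y_+-y_{\min}\ge0$. On $[0,y_+]$ we have $|\Phi_0'|\le C\eps$. So $\Phi_0\ge-C\eps\delta$ for all light fields, and (\ref{Phi0}) gives
\begin{equation}\label{Nsmall}
N\le C\eps\,\delta .
\end{equation}
This estimate lets us use the second sum rule without knowing the sign of $I_2$.

Insert (\ref{w2}) in (\ref{sr2}) and divide by $32\nu^3$. Use $Q^2=16\nu^2+O((y+\eps)^2)$ and $\sum_{\rm light}a\,y^2(y+\eps)^2=O(N+\gamma\eps^2)$. The result is
\begin{equation}\label{second}
\frac{d(d+2)}{2\nu^2}\sum_{\ell=2,\ y\le1}a\,y+\sum_{\rm light}a\,(1+y)\,\Phi_2(y)=d(d+2)\,\gamma+O(N+\eps^4),
\end{equation}
where
$$\Phi_2(y)=\frac{y^2\big(1+\frac12(\eps-y)\big)-4\gamma y}{1+y},\qquad
\Phi_2(y_+)=\frac{\eps^2}9+\frac{2\eps^3}{27}-\frac89\gamma\eps+O(\eps^4).$$

On the light range $\Phi_2$ increases above $y_+$, and $|\Phi_2'|\le C\eps$ below $y_+$. So $\Phi_2(y)\ge\Phi_2(y_+)-C\eps\delta$ for all light fields. With (\ref{norm}), (\ref{Nsmall}) and $d(d+2)=24-10\eps+\eps^2$, equation (\ref{second}) gives
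\begin{align}
0\le\frac{d(d+2)}{2\nu^2}\sum_{\ell=2,\ y\le1}a\,y
&\le\Big(24-\frac{74}9\eps\Big)\gamma-\frac{2\eps^2}9-\frac{4\eps^3}{27}+C(\eps\delta+\eps^4)\nonumber\\
&\le\Big(24-\frac{74}9\eps\Big)(\gamma-\gWF)+C'(\eps\delta+\eps^4).\label{last}
\end{align}
The first inequality is the unitarity bound for spin two. The last one uses $\frac23+\frac{37}{108}=\frac{109}{108}$.

For $\gamma\le\gWF$ we conclude that $\delta\ge c\,(\gWF-\gamma)/\eps-\eps^3$. This completes the proof of Theorem \ref{main}.\qed

\medskip
Under the hypotheses of Corollary \ref{cor} we have $\delta=O(\eps^3)$. Then (\ref{last}) gives $\gamma=\gWF+O(\eps^4)$, and so $\Delta_{\min}=\Delta_{\rm WF}+O(\eps^3)$. It also gives $\sum_{\ell=2,\,y\le1}a\,y=O(\eps^4)$. By Lemma \ref{rigid}, $\sum_{\ell=2,\,y\le1}a\to1$. So some spin two field has $y=O(\eps^4)$, which proves the corollary.\qed

\subsection{Case $d>4$}

By (\ref{poles5}), $\omega_0(y,0)=16\nu^2(d-4)\,y+O(y^2)$, and this function is analytic in $y$. For large $K$, the derivative of $\omega_0-Kq^2$ is therefore bounded below by a positive constant on the light range. Here $Y=O(\gamma)$, so (\ref{norm}) and (\ref{master}) give
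$$\big(2+O(\gamma)\big)\,(\omega_0-Kq^2)\big|_{y_{\min}}\le2\,(\omega_0-Kq^2)\big|_{y=2\gamma}+O(\gamma^2).$$
Hence $y_{\min}\le2\gamma+O(\gamma^2)$, which is Theorem \ref{fixed}.\qed

\section{Final remarks}

In \cite{LLP}, complete monotonicity was presented as a way to see part of the content of CS. Near the four-dimensional free field, applied to $\nabla^2\phi$ and to every partial wave, it sees enough to locate the Wilson--Fisher point. The two sides of the corner have different origins. On the right, the bound comes from (\ref{Phi0}), which plays the role of a two-loop fixed point condition. RP turns that condition into an inequality valid for every spectrum. On the left, saturating it would push a spin two field below its unitarity bound. The two meet where that field becomes a stress tensor.

The case $d=4$ considered in \cite{LLP} is the endpoint $\eps=0$. There the corner merges with the free point, and the intermediate estimate (\ref{crude}) reads $\Delta_{\min}\le2+C(\Delta_0-1)$.

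The result has three limitations.
\begin{enumerate}
\item The rational coefficients in (\ref{bound}) are explicit, but $c$, $C$ and $\eps_0$ come from compactness arguments. In particular we cannot set $\eps=1$.
\item We do not claim that the left branch of (\ref{bound}) has the optimal shape.
\item We prove an upper bound and do not construct exact positive solutions that reach it. Its agreement with the Wilson--Fisher and long-range models is an agreement with their perturbative series. At non-integer $d$ the full Wilson--Fisher theory contains states of negative norm \cite{HRvR}, so the existence of an exactly positive solution at the corner is a separate question.
\end{enumerate}

\appendix

\section{Conformal block estimates}

We prove Lemma \ref{blocks}. Let $C_{E,j}=E(E-d)+j(j+2\nu)$ and $D_{n,j}=C_{\Delta+n,j}-C_{\Delta,\ell}$, with $|j-\ell|\le n$. Taking the smallest allowed $j$ gives
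\begin{align*}
D_{n,j}&\ge2n(y+n-1)&&(\ell\ge n),\\
D_{n,j}&\ge n(2y+n-2)+2\nu(n-\ell)+\ell(2n-\ell)&&(\ell<n).
\end{align*}
So $|D_{n,j}|\ge c\,n(n+|y|)$ for $n\ge2$. This remains true for complex $y$ within a small distance $\eta$ of $[0,\infty)$.

\subsection{Upper bounds}

Write $G_O=(4|\varrho|)^\Delta\sum_{n\ \rm even}|\varrho|^nb_n(\varphi)$, with $\varphi=\arg\varrho$ and $b_0=P_\ell$. Each $b_n$ is a combination of the $P_j$ with even $j$ and $|j-\ell|\le n$. The Casimir equation in these variables \cite[section 3]{HR} reads
$$D_{n,\cdot}\,b_n=4\sum_{m\ge1}\big[(\Delta+n-2m)(\cos2m\varphi+\nu)+\sin2m\varphi\;\partial_\varphi\big]\,b_{n-2m},$$
where $D_{n,\cdot}$ multiplies $P_j$ by $D_{n,j}$. In the norm of $L^2(\sin^{2\nu}\varphi\,d\varphi)$ we have $\|\partial_\varphi b_n\|\le(\ell+n+\nu)\|b_n\|$. Therefore
$$\|b_n\|\le C\Big(\frac1n+\frac\ell{n^2}\Big)\sum_{m<n}\|b_m\|,\qquad\text{and so}\qquad \|b_n\|\le C(1+n)^Ce^{C\sqrt\ell}.$$

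The Gegenbauer coefficients of $b_n$ obey a bound of the same form, since $\|P_j\|^{-1}$ grows polynomially. Each $|\varrho|^{\ell+n}P_j$ is a polynomial in $\varrho,\bar\varrho$ with non-negative coefficients of sum one. Thus $G_O=(\varrho\bar\varrho)^{\nu+y/2}H_O$, with $H_O$ holomorphic in $(y,\varrho,\bar\varrho)$ and continuous in $\nu$. For $|\varrho|,|\bar\varrho|\le\frac12$,
$$|H_O|\le Ce^{C\sqrt\ell}\,4^{\mathrm{Re}\Delta}\max(|\varrho|,|\bar\varrho|)^\ell .$$
Part (a) follows from Cauchy's estimates and $4\cdot0.28<1.15$.

\subsection{Leading twist and lower bounds}

The coefficients in (\ref{modes}) obey \cite[eqs.~(2.26), (2.27)]{HR}
$$D_{n,j}A_{n,j}=\gamma^+_{\Delta+n-1,j-1}A_{n-1,j-1}+\gamma^-_{\Delta+n-1,j+1}A_{n-1,j+1},$$
$$\gamma^+_{E,j}=\frac{(E+j)^2(j+2\nu)}{2(j+\nu)},\qquad \gamma^-_{E,j}=\frac{(E-j-2\nu)^2\,j}{2(j+\nu)}.$$
The path that raises $j$ at every step gives the formula in (b). On any other path, the first lowering step carries a factor $y^2$. The only denominator that vanishes at $y=0$ is $D_{1,\ell-1}=2y$, which is absent for scalars. This proves (b).

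For (c) we use $k_h(x)=(4\varrho)^h\,{}_2F_1(\frac12,h;h+\frac12;\varrho^2)\ge(4\varrho)^h$. At $x=8/9$ we have $\varrho=1/2$, so
\begin{equation}\label{low}
\sum_nA_{n,\ell+n}\,x^{\Delta+n}\ge\zeta_\ell\,x^{(\Delta-\ell)/2}k_h(x)\ge\zeta_\ell\,(4/3)^\Delta\ge c\,1.3^\Delta .
\end{equation}
This is the bound on $G_O$.

For $F_O$ and $\Delta+\ell\ge3$, equation (\ref{F}) gives $B_{n,\ell+n}\ge c\,y^2A_{n,\ell+n}/(1+n)^2$. The factor $(1+n)^{-2}$ is absorbed by moving from $x=8/9$ to $x=9/10$. For scalars with $\Delta<3$ it is enough to keep $B_{0,0}=y^2\Delta^2$.

There remains the case $\ell\ge2$, $y\le1$. Here $A_{1,\ell-1}=y\ell/(4(\ell+\nu))$. Keep only the path that raises $j$ from this term onwards. Its denominators are $2m(2h+m-1)+2y$, and their product is within a bounded factor of $\prod_m2m(2h+m-1)$. Hence
$$A_{1+m,\ell-1+m}\ge c\,y\,\zeta_\ell\,\frac{(h)_m^2}{m!(2h)_m}.$$
By (\ref{F}), $B_{1+m,\ell-1+m}\ge c\,A_{1+m,\ell-1+m}/(1+m)^2$. Summing as in (\ref{low}) completes the proof.\qed

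\end{document}
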